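\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\worst}{\mathrm{worst}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\re}{\operatorname{Re}}

\title{Smoothed trace reconstruction from one Taylor expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{trace} of a string $x\in\zo^n$ is what remains after each bit is deleted independently with probability $\delta$. In \emph{smoothed trace reconstruction}, each bit of an arbitrary string is first rerandomized with probability $\sigma$, and the perturbed string must then be recovered from its traces. Chen, De, Lee, Servedio and Sinha showed that polynomial time suffices for all constant $\sigma>0$ and $\delta<1$. Their proof uses Jensen's formula, the Hadamard three-circle theorem and linear programming.

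This paper gives a short, self-contained proof of their theorem, with a better dependence on $\delta$. To count the occurrences of a word in $x$, the algorithm averages one explicit statistic over the traces and rounds. The statistic is a truncated Taylor series in the \emph{reciprocal} of the retention probability. In this variable the relevant generating function is bounded on a half-plane, and Cauchy's coefficient estimate then controls both the bias and the range of the statistic, for every $\delta<1$.
\end{abstract}

\section{Introduction}

The \emph{deletion channel} removes each bit of its input independently with probability $\delta$ and outputs the remaining bits in order. The output is called a \emph{trace}, and its distribution on input $x$ is written $\Del_\delta(x)$. \emph{Trace reconstruction} asks for an unknown $x\in\zo^n$ to be recovered from independent traces. The problem has been studied for arbitrary strings, for random strings, and for random perturbations of arbitrary strings. We first recall what is known in the first two models, and then turn to the third, which is our subject.

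\subsection{Prior work: Arbitrary strings and random strings}

Let $\delta$ be a constant. For arbitrary strings, De, O'Donnell and Servedio \cite{DOS17} and Nazarov and Peres \cite{NP17} showed that $\exp(O(n^{1/3}))$ traces suffice. Chase \cite{Cha21} lowered this to $\exp(\tilde O(n^{1/5}))$, and Burudgunte, Valiant and Wang \cite{BVW26} recently obtained a quasipolynomial bound. Two subsequent preprints report a quasipolynomial-time algorithm \cite{OAI26a} and a lower bound of $n^{\Omega(\log\log n)}$ traces \cite{OAI26b}. By the latter, a polynomial bound requires some assumption on the string.

Uniformly random strings are far easier. Holden, Pemantle, Peres and Zhai \cite{HPPZ19} reconstruct them from $\exp(O(\log^{1/3}n))$ traces, and Rubinstein \cite{Rub23} from $\exp(\tilde O(\log^{1/5}n))$ traces.

\subsection{This work: A short proof of the smoothed bound}

Chen, De, Lee, Servedio and Sinha \cite{CDLSS21} introduced the following intermediate model. An adversary picks $x^\worst\in\zo^n$. Each of its bits is independently replaced by a uniform bit with probability $\sigma$, which produces a \emph{$\sigma$-perturbation} $\bx$. The algorithm sees only traces of $\bx$ and must output $\bx$. Their main theorem solves this problem in polynomial time for constant $\sigma$ and $\delta$. We prove it in the following slightly stronger form. Throughout the paper,
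\[
\rho:=1-\delta
\]
denotes the retention probability.

\begin{theorem}[Smoothed trace reconstruction]\label{thm:main}
Let $n\ge2$, $0<\delta,\eta<1$, $0<\sigma\le1$ and $0<\tau\le1/2$. There is an algorithm such that the following holds for every $x^\worst\in\zo^n$. With probability at least $1-\eta$, a $\sigma$-perturbation $\bx$ of $x^\worst$ is a string that the algorithm recovers from traces of $\bx$ with probability at least $1-\tau$. The running time and the number of traces are at most
\[
\left(\frac{n}{\eta\rho}\right)^{O\left(\frac1{\sigma\rho}\right)}\log\frac1\tau .
\]
\end{theorem}

The bound in \cite{CDLSS21} is $(n/\eta)^{O(\frac1{\sigma\rho}\log\frac2\rho)}\log\frac1\tau$. Theorem~\ref{thm:main} implies it for all values of the parameters, since $n/\eta\ge2$ gives
\[
\frac{n}{\eta\rho}\le\left(\frac n\eta\right)^{\log(2/\rho)}.
\]
In the exponent, the product of $\log(n/\eta)$ and $\log(2/\rho)$ has become a sum. (For $\tau>1/2$, run the algorithm with $\tau=1/2$.)

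\subsection{Techniques}

We begin with the existing arguments and the ideas that we take from them.

\medskip\noindent{\bf Counting subwords from traces.}
The plan of \cite{CDLSS21}, which we keep, is to learn the short contiguous subwords of $\bx$ and piece them together. The difficulty is in the first step. For a word $w$, that paper defines the \emph{subword polynomial} $\SW_{x,w}(\zeta)$, whose value at $0$ is the number of occurrences of $w$ in $x$. Traces give estimates of it on $[\delta,1)$, so one has to extrapolate to $0$.

For $\delta<1/2$ an explicit series does this \cite{CDLSS21,MS22}. For general $\delta$, the proof in \cite{CDLSS21} shows that two candidate polynomials with different constant terms must differ noticeably on a subinterval of $[\delta,1)$. It then discards high-degree terms, discretizes the interval, and finds a consistent candidate by linear programming. Narayanan and Ren \cite{NR21} independently gave a shorter argument for the subwords of circular strings. It also separates truncated polynomials on an interval, using ideas of Borwein, Erd\'elyi and K\'os \cite{BEK99}. Our proof has neither a separation theorem nor a search for a candidate.

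\medskip\noindent{\bf Extrapolation by Euler's transform.}
Our change of variable is Euler's classical transformation of series. Good and Toulmin \cite{GT56} and Efron and Thisted \cite{ET76} used it to predict the number of unseen species, and Orlitsky, Suresh and Wu \cite{OSW16} proved guarantees for such estimators. The same kind of extrapolation arises in lossy population recovery. There, Moitra and Saks \cite{MoS13} used M\"obius maps to analyze a linear program, and Polyanskiy, Suresh and Wu \cite{PSW17} gave an explicit estimator by the smoothing method of \cite{OSW16}. Our contribution is to apply the transform to the subword polynomial, with a normalization under which one elementary inequality drives the whole analysis.

\subsection{Our approach: Expanding in the reciprocal of the retention probability}

\noindent{\bf Assembling the string.}
A perturbed string is unlikely to contain a long repeat, so it can be grown one bit at a time from its short subwords. This step is routine. The probability estimate is the one in \cite{CDLSS21}, and assembly from overlaps is classical (see \cite{Ukk92}).

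\begin{lemma}[Assembly]\label{lem:assemble}
Let $k=1+\lceil\frac2\sigma\ln(n^2/\eta)\rceil$. There is a deterministic $\poly(n)$-time algorithm {\tt Assemble} that asks at most $4n$ questions of the form ``is $w$ a subword of the unknown string?'', each with $1\le|w|\le k$. For every $x^\worst\in\zo^n$, with probability at least $1-\eta$ over its $\sigma$-perturbation $\bx$, correct answers about $\bx$ lead {\tt Assemble} to output $\bx$.
\end{lemma}

\noindent{\bf Answering the questions.}
Write $\#(w,x)$ for the number of occurrences of $w$ as a subword of $x$. The next result needs no assumption on $x$.

\begin{theorem}[Counting a subword]\label{thm:count}
There is an algorithm {\tt Count} that, given $w\in\zo^k$, $0<\tau\le1/2$ and traces of any $x\in\zo^n$, outputs $\#(w,x)$ with probability at least $1-\tau$. Its running time and number of traces are at most $(n2^k/\rho)^{O(1/\rho)}\log(1/\tau)$.
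\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} using Lemma~\ref{lem:assemble} and Theorem~\ref{thm:count}]
Run {\tt Assemble}, and answer each question by calling {\tt Count} on fresh traces with failure probability $\tau/(4n)$. For every fixed value of $\bx$, all the answers are correct with probability at least $1-\tau$. The complexity bound follows from $2^k=(n/\eta)^{O(1/\sigma)}$.
\end{proof}

Here is the idea behind Theorem~\ref{thm:count}. The subword polynomial is well behaved inside the unit disc, and traces give its Taylor coefficients at $\zeta=\delta$. A disc centered at $\delta$ and contained in the unit disc reaches the target $\zeta=0$ only if $\delta\le1/2$. Now substitute
\[
v=\frac1{1-\zeta}.
\]
The unit disc becomes the half-plane $\re v>1/2$, the center of expansion becomes $v=1/\rho$, and the target becomes $v=1$. However small $\rho$ is, the disc centered at $1/\rho$ and tangent to the line $\re v=3/4$ contains the target. So the Taylor series in $v$ converges geometrically at the target, and we can simply truncate it.

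\subsection{Discussion and future work}

Running {\tt Count} on all $2^k$ words recovers the multiset of length-$k$ subwords of any string, in time $(n2^k/\rho)^{O(1/\rho)}\log(1/\tau)$. This also gives the subword deck theorem of \cite{CDLSS21}, whose bound is $(n(2/\rho)^k)^{O(1/\rho)}\log(1/\tau)$.

The factor $1/\sigma$ in the exponent of Theorem~\ref{thm:main} comes only from the length of the words used in assembly. Our argument does not reduce it, and it would be interesting to know whether an equally explicit algorithm can.

\section{Preliminaries}

\noindent{\bf Notation.}
Strings are indexed from $0$, and $|z|$ is the length of a string $z$. A \emph{subword} is a block of consecutive bits. Random variables are written in bold. We use $\log$ for the base-$2$ logarithm and $\ln$ for the natural logarithm, and we set $0^0=1$. All constants in $O(\cdot)$ are absolute. As in \cite{CDLSS21}, the algorithm knows the parameters, including $\delta$. Arithmetic operations have unit cost.

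\medskip\noindent{\bf Two standard facts.}
The proof uses no other outside results.

\begin{fact}[Cauchy's estimate]\label{fact:cauchy}
If $f(u)=\sum_{m\ge0}c_mu^m$ is analytic for $|u|<1$, and $|f|\le B$ on the circle $|u|=R$ with $0<R<1$, then $|c_m|\le BR^{-m}$ for all $m$.
\end{fact}

\begin{fact}[Hoeffding's inequality]\label{fact:hoeffding}
The average of $T$ i.i.d.\ random variables with values in $[-M,M]$ differs from its expectation by $\varepsilon$ or more with probability at most $2\exp(-T\varepsilon^2/(2M^2))$.
\end{fact}

\section{Assembling a perturbed string: Proof of Lemma~\ref{lem:assemble}}

The algorithm {\tt Assemble} starts with the empty string $s$ and repeats the following $n$ times.
\begin{enumerate}
\item Let $\ell=\min(k,|s|+1)$. For each $b\in\zo$, test the candidate $sb$ by asking about its last $\ell$ bits, and test the candidate $bs$ by asking about its first $\ell$ bits.
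\item Replace $s$ by the first of these four candidates whose answer is yes. Fail if there is none.
\end{enumerate}
It then outputs $s$. Call a string \emph{repeat-free} if no word of length $k-1$ occurs in it at two different positions.

\medskip\noindent{\bf The algorithm recovers every repeat-free $x$.}
We show by induction that $s$ is always a subword of $x$. While $|s|<n$, an occurrence of $s$ in $x$ can be extended on at least one side, so some answer is yes. Suppose that $sb$ is chosen; the case of $bs$ is symmetric. If $|s|<k$, the question was about $sb$ itself. Otherwise it was about $tb$, where $t$ consists of the last $k-1$ bits of $s$. The word $t$ occurs only once in $x$, so that occurrence both ends a copy of $s$ and is followed by $b$. In either case $sb$ is a subword of $x$. After $n$ rounds $|s|=n$, and hence $s=x$.

\medskip\noindent{\bf The perturbed string is likely to be repeat-free.}
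Fix the starting positions $i<j$ of two subwords of length $k-1$, and reveal $\bx$ from left to right. When $\bx_{j+h}$ is revealed, $\bx_{i+h}$ is already known, and the two agree with conditional probability at most $1-\sigma/2$. So the two subwords are equal with probability at most
\[
(1-\sigma/2)^{k-1}\le e^{-\sigma(k-1)/2}\le\eta/n^2 .
\]
A union bound over the at most $n^2$ pairs $(i,j)$ proves the lemma. \qed

\section{Counting a subword: Proof of Theorem~\ref{thm:count}}

Fix $x\in\zo^n$ and $w\in\zo^k$. Throughout this section, $\by\sim\Del_\delta(x)$.

\subsection{The rescaled subword polynomial}

\begin{definition}
A \emph{match} in a string $z$ is a set of positions $I=\{i_0<\dots<i_{k-1}\}$ with $z_{i_0}\cdots z_{i_{k-1}}=w$. Its \emph{gap} $g(I)=i_{k-1}-i_0-(k-1)$ is the number of positions that it skips. For complex $v\ne0$, let
\[
H_z(v):=v^{-2k}\sum_{I\text{ a match in }z}\left(1-\frac1v\right)^{g(I)}.
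\]
\end{definition}

The sum is $\SW_{z,w}(1-1/v)$ in the notation of \cite{CDLSS21}. Matches with gap $0$ are occurrences of $w$ as a subword, so
\[
H_z(1)=\#(w,z).
\]
We need two properties of $H$. The first is an identity from \cite{CDLSS21}, which in the variable $v$ says that the channel acts by a dilation.

\begin{lemma}\label{lem:dilate}
For all $v\ne0$, we have $H_x(v/\rho)=\rho^k\,\E[H_{\by}(v)]$.
\end{lemma}

\begin{proof}
The matches in $\by$ correspond bijectively to the matches $I$ in $x$ whose $k$ positions all survive. A given $I$ survives with probability $\rho^k$. Independently, each of the $g(I)$ positions that it skips contributes a factor $1-1/v$ if it survives and a factor $1$ if it is deleted. The mean of this factor is $1-\rho/v$. Hence
\[
\E[H_{\by}(v)]=\rho^kv^{-2k}\sum_{I\text{ a match in }x}\left(1-\frac\rho v\right)^{g(I)}=\rho^{-k}H_x(v/\rho). \qedhere
\]
\end{proof}

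The second property is the reason for the factor $v^{-2k}$.

\begin{lemma}\label{lem:bounded}
If $z$ has length at most $n$ and $\re v\ge3/4$, then $|H_z(v)|\le n4^k$.
\end{lemma}

\begin{proof}
Let $r=|1-1/v|$. Then
\[
1-r^2=\frac{2\re v-1}{|v|^2}\ge\frac1{2|v|^2},
\qquad\text{so}\qquad r<1\quad\text{and}\quad 1-r\ge\frac1{4|v|^2}.
\]
A match is determined by its first position and by the $k-1$ numbers $i_j-i_{j-1}-1\ge0$, whose sum is its gap. Therefore
\[
\sum_Ir^{g(I)}\le n\Big(\sum_{j\ge0}r^j\Big)^{k-1}\le\frac n{(1-r)^k}\le n4^k|v|^{2k}. \qedhere
\]
\end{proof}

\subsection{The {\tt Count} algorithm and its analysis}

Expand $H_z$ around $v=1$. For $|u|<1$, the binomial series gives
\[
H_z(1-u)=\sum_I\frac{(-u)^{g(I)}}{(1-u)^{2k+g(I)}}=\sum_{m\ge0}a_m(z)\,u^m,
\]
where
\begin{equation}\label{eq:coeff}
a_m(z):=\sum_{I:\ g(I)\le m}(-1)^{g(I)}\binom{m+2k-1}{m-g(I)} .
\end{equation}
Our statistic is the truncated series
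\[
Z(y):=\rho^k\sum_{m=0}^{d-1}a_m(y)\,\delta^m,
\qquad\text{where}\quad
d:=\left\lceil\frac4\rho\ln\frac{16\,n4^k}{\rho}\right\rceil .
\]
Set $M:=n4^{k+d}$. The algorithm {\tt Count} is as follows.
\begin{enumerate}
\item Draw $T=\lceil128M^2\ln(2/\tau)\rceil$ traces $\by^{(1)},\dots,\by^{(T)}$.
\item Output the integer nearest to $\frac1T\sum_{i=1}^TZ(\by^{(i)})$.
\end{enumerate}

\begin{lemma}\label{lem:estimator}
We have $\big|\E[Z(\by)]-\#(w,x)\big|\le1/4$, and $|Z(y)|\le M$ for every trace $y$.
\end{lemma}

We first check that the lemma gives the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:count} assuming Lemma~\ref{lem:estimator}]
By Fact~\ref{fact:hoeffding}, with probability at least $1-\tau$ the average is within $1/8$ of $\E[Z(\by)]$. It is then within $3/8$ of the integer $\#(w,x)$, so the output is correct.\footnote{High precision is not needed. The numbers $a_m(y)$ are integers, and the proof of Lemma~\ref{lem:estimator} shows that $\sum_{m<d}|a_m(y)|\le M$. So $Z(y)$, as a polynomial in $\delta$, has derivative at most $(k+d)M$ in absolute value on $[0,1]$, and $O(\log M)$ bits of $\delta$ suffice.}

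By \eqref{eq:coeff}, $Z(y)$ depends only on the matches with gap less than $d$. Each of them lies in a window of at most $k+d$ consecutive positions, so all can be found by trying at most $n2^{k+d}\le M$ sets. Thus $Z(y)$ can be computed in time $\poly(M)$. The total time and the number of traces are $\poly(M)\log(1/\tau)$, and $M=(n2^k/\rho)^{O(1/\rho)}$ by the choice of $d$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:estimator}}

We apply Lemma~\ref{lem:bounded} twice: to the source string for the bias, and to the trace for the range.

\medskip\noindent{\bf Bias.}
The function $h(u):=H_x\big((1-u)/\rho\big)$ is analytic for $|u|<1$. By Lemma~\ref{lem:dilate}, its Taylor coefficients at $0$ are $b_m=\rho^k\,\E[a_m(\by)]$, since the expectation is a finite sum. Hence
\[
\#(w,x)=H_x(1)=h(\delta)=\sum_{m\ge0}b_m\delta^m,
\qquad\text{while}\qquad
\E[Z(\by)]=\sum_{m<d}b_m\delta^m .
\]
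Let $R=1-3\rho/4$. On the circle $|u|=R$ we have $\re\big((1-u)/\rho\big)\ge3/4$, so $|h(u)|\le n4^k$ by Lemma~\ref{lem:bounded}. Fact~\ref{fact:cauchy} gives $|b_m|\le n4^kR^{-m}$. Since $\delta/R=1-\rho/(4R)\le1-\rho/4$, we obtain
\[
\big|\#(w,x)-\E[Z(\by)]\big|\le n4^k\sum_{m\ge d}\left(1-\frac\rho4\right)^m\le\frac{4\,n4^k}{\rho}\,e^{-\rho d/4}\le\frac14 .
\]

\medskip\noindent{\bf Range.}
On the circle $|u|=1/4$ we have $\re(1-u)\ge3/4$, so $|H_y(1-u)|\le n4^k$ by Lemma~\ref{lem:bounded}. Fact~\ref{fact:cauchy} gives $|a_m(y)|\le n4^{k+m}$, and therefore
\[
|Z(y)|\le\sum_{m<d}|a_m(y)|\le n4^{k+d}=M .
\]
This proves Lemma~\ref{lem:estimator}, and with it Theorems~\ref{thm:count} and~\ref{thm:main}. \qed

\end{document}
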